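\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ob}{{\bar 1}}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\nH}{\nabla_H}
\newcommand{\n}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stability of the CR $3$-sphere under the Cartan flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan flow of Ch\^eng and Lee deforms a CR structure on a compact contact $3$-manifold in the direction of its Cartan curvature. We settle the problem of long time existence and convergence near the standard sphere: for every fixed contact form, the flow has a unique smooth solution for all time, which converges exponentially to a structure equivalent to the standard one. If the contact form is allowed to move by a contact isotopy, we obtain existence and convergence assuming only $C^0$ closeness. We also prove that, on every compact contact $3$-manifold, the Burns--Epstein invariant is lower semicontinuous in the $C^0$ topology.
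\end{abstract}
\subjclass[2020]{Primary 32V05; Secondary 32G07, 35H20, 53E99}
\maketitle

\section{Introduction}

Let $M$ be a compact $3$-manifold with contact form $\theta$, and let $H=\ker\theta$. By a CR structure we mean a smooth complex structure $J$ on $H$ for which $d\theta(\cdot,J\cdot)$ is positive. Its Cartan tensor $Q_{J,\theta}\in\operatorname{End}(H)$ vanishes precisely when $J$ is locally equivalent to the standard structure on $S^3$. The tensor $Q_{J,\theta}$ is also, up to a negative constant, the gradient of the invariant $\mu(J)$ of Burns and Epstein \cite{BE,CL90}. With a view to finding canonical CR structures, Ch\^eng and Lee \cite{CL90} introduced the \emph{Cartan flow}
\begin{equation}\label{flow}
\partial_tJ_t=2Q_{J_t,\theta}.
\end{equation}
They proved short time existence for the equation obtained by adding a gauge fixing term. They also showed that the standard sphere is a local minimizer of $\mu$ \cite{CL90,CL95}. The basic problem is to decide whether the flow exists for all time and converges, first of all on the standard contact sphere. When the Reeb flow is a free circle action preserving $J$, equation \eqref{flow} reduces to the Calabi flow on a Riemann surface, which converges by work of Chru\'sciel \cite{Ch}. We know of no earlier convergence theorem for data without symmetry.

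Our first result solves the problem near the standard structure.

\begin{theorem}\label{A}
Let $(S^3,H,J_*)$ be the standard CR sphere and let $\theta$ be any positive contact form for $H$. If $J$ is sufficiently close to $J_*$ in $C^{16}$, then \eqref{flow} has a unique smooth solution with $J_0=J$, defined for all $t\ge0$. It converges exponentially in every $C^k$ to $\psi^*J_*$, for some contact diffeomorphism $\psi$.
\end{theorem}

Theorem \ref{A} is proved in Section \ref{sec:exist}. The necessary formulae are collected in Section \ref{sec:calc}, and the linearized equation is studied in Section \ref{sec:lin}.

The contact form in \eqref{flow} only sets the speed of the flow at each point, since
\begin{equation}\label{cov}
Q_{J,e^{\Upsilon}\theta}=e^{-2\Upsilon}Q_{J,\theta}.
\end{equation}
Adding a gauge fixing term amounts to letting $\theta$ move by a contact isotopy. For this form of the flow no derivative of the initial structure needs to be controlled.

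\begin{theorem}\label{B}
Let $J_*$ and $\theta$ be as in Theorem \ref{A}. If $J$ is sufficiently close to $J_*$ in $C^0$, then there are a contact isotopy $\psi_t$ and a smooth solution of
\[
\partial_tJ_t=2Q_{J_t,\psi_t^*\theta},\qquad J_0=J,\qquad 0\le t<\infty,
\]
such that $\psi_t$ converges to a contact diffeomorphism $\psi$ and $J_t$ converges to $\psi^*J_*$, exponentially in every $C^k$.
\end{theorem}

The initial curvature in Theorem \ref{B} may be arbitrarily large. Since $\mu$ decreases along the flow, the theorem extends the local minimality of the sphere to a $C^0$ neighborhood: there $\mu(J)\ge\mu(J_*)$, with equality only if $J$ is equivalent to $J_*$. The estimate behind Theorem \ref{B} holds on every compact contact $3$-manifold, and has the following consequence.

\begin{theorem}\label{C}
For every compact CR $3$-manifold $(M,H,J_*)$ there are $\varepsilon,C>0$ such that every CR structure $J$ on $H$ with $\n{J-J_*}_{C^0}<\varepsilon$ satisfies
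\[
\mu(J)-\mu(J_*)\ge -C\n{J-J_*}_{C^0}.
\]
\end{theorem}

Here $\mu(J)-\mu(J_*)$ is the relative invariant of \cite{CL90}, which is defined without topological restrictions. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:C0}. They are analogous to results on geometric flows with rough data due to Simon \cite{S} and Koch and Lamm \cite{KL}, and to Bamler's proof \cite{B} of Gromov's theorem on $C^0$ limits and scalar curvature. Our equation is of fourth order and only subelliptic, and has no maximum principle. We use weighted energy estimates on all scales instead.

\begin{remark}
We do not settle the problem for arbitrary initial structures on $S^3$. Nor do we know whether $C^0$ closeness suffices in Theorem \ref{A}, where $\theta$ is held fixed.
\end{remark}

\section{Pseudohermitian calculus and deformations}\label{sec:calc}

\subsection{The Cartan tensor}
Let $T$ be the Reeb field of $\theta$, and let $Z_1$ be a local frame of $T^{1,0}$ whose dual coframe satisfies $d\theta=i\theta^1\wedge\theta^\ob$. The Tanaka--Webster connection $\nabla$, its torsion $A=A_{11}$ and its scalar curvature $R$ are determined by
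\begin{equation}\label{str}
d\theta^1=\theta^1\wedge\omega+\bar A\,\theta\wedge\theta^\ob,\qquad
\omega+\bar\omega=0,\qquad d\omega\equiv R\,\theta^1\wedge\theta^\ob\mod\theta .
\end{equation}
We write $\nabla_0=\nabla_T$ and $\nH=(\nabla_1,\nabla_\ob)$. Unlabelled norms are those of the real inner product $(u,u')=\Re\int_M u\,\overline{u'}\,\theta\wedge d\theta$. The ordinary Sobolev spaces are denoted by $H^k$, and $\n u_{S^k}^2=\sum_{j\le k}\n{\nH^ju}^2$.

The symbol $\cO_j$ stands for any real linear operator with smooth coefficients which involves at most $j$ horizontal derivatives. On tensors,
\begin{equation}\label{comm}
\nabla_1\nabla_\ob-\nabla_\ob\nabla_1=-i\nabla_0+\cO_0,\qquad [\nH,\nabla_0]=\cO_1 .
\end{equation}
In particular $\nabla_0=\cO_2$.

We take the following facts from \cite{CL90}. One has $Q_{J,\theta}=iQ\,\theta^1\otimes Z_\ob+\text{c.c.}$, where
\begin{equation}\label{Q}
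Q=\tfrac16\nabla_1\nabla_1R+\tfrac i2RA-\nabla_0A-\tfrac{2i}3\nabla_1\nabla_\ob A .
\end{equation}
A variation of $J$ has the form $\dot J=2i\xi\,\theta^1\otimes Z_\ob+\text{c.c.}$, and then
\begin{equation}\label{mu}
\dot\mu=-c_\mu\,(Q,\xi)
\end{equation}
for a universal constant $c_\mu>0$. For a real function $f$, let $X_f$ be the contact vector field with $\theta(X_f)=f$. The variation $\mathcal L_{X_f}J$ corresponds to $\xi=\cD_Jf$, where $\cD_J$ and its adjoint are
\begin{equation}\label{D}
\cD_Jf=i(\nabla_1\nabla_1f+iAf),\qquad \cD_J^*\xi=\Im(\nabla_\ob\nabla_\ob\xi-i\bar A\xi).
\end{equation}
Finally, $Q$ satisfies the Bianchi identity $\cD_J^*Q=0$.

\subsection{Fixing the gauge}
Fix a background CR structure $J_*$ on $(M,H)$. From now on $\nabla$, $Z_1$ and $\cD$ refer to $(J_*,\theta)$. Every CR structure $J$ has a unitary frame
\[
Z_1^\vp=(1-|\vp|^2)^{-1/2}(Z_1+\vp Z_\ob)
\]
for a unique section $\vp$ of $E=\operatorname{Hom}(T^{1,0},T^{0,1})$ with $|\vp|<1$. In this frame the Cartan tensor of $(J,\theta)$ is a section $Q(\vp)$ of $E$, and a variation $\dot\vp$ has $\xi=\dot\vp/(1-|\vp|^2)$. We put $\kappa=0$ if $Q(0)\equiv0$, and $\kappa=1$ otherwise.

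We add a gauge term in the manner of DeTurck \cite{DT} and Ch\^eng--Lee \cite{CL90}, and consider
\begin{equation}\label{eq}
\partial_t\vp=(1-|\vp|^2)\bigl(e^vQ(\vp)+\cD_Jf\bigr),\qquad f=-\tfrac13\cD^*\vp .
\end{equation}
The \emph{regularized flow} is \eqref{eq} with $v\equiv0$. The \emph{coupled flow} is \eqref{eq} together with
\begin{equation}\label{v}
\partial_tv=X_fv-2Tf .
\end{equation}

\begin{lemma}\label{gauge}
Let $\hat J_t$ correspond to a solution $\vp(t)$, and let $\psi_t$ be the isotopy generated by $-X_f$. For the regularized flow, $J_t=\psi_t^*\hat J_t$ solves $\partial_tJ_t=2Q_{J_t,\psi_t^*\theta}$. For the coupled flow with $v(0)=0$, it solves \eqref{flow}.
\end{lemma}

\begin{proof}
Put $\theta_t=e^{-v/2}\theta$. By \eqref{cov}, equation \eqref{eq} says that $\partial_t\hat J_t=2Q_{\hat J_t,\theta_t}+\mathcal L_{X_f}\hat J_t$. Hence $\partial_tJ_t=2Q_{J_t,\psi_t^*\theta_t}$. Since $\mathcal L_{X_f}\theta=(Tf)\theta$, equation \eqref{v} says that $\partial_t\theta_t=\mathcal L_{X_f}\theta_t$, so in the coupled case $\psi_t^*\theta_t=\theta$.
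\end{proof}

An \emph{expression of weight at most $w$} is a finite sum of contractions
\begin{equation}\label{term}
b(x,\vp)*\nH^{j_1}\vp*\dots*\nH^{j_m}\vp,\qquad j_i\ge0,\quad \textstyle\sum j_i\le w,
\end{equation}
where $b$ is smooth for $|\vp|<1$ and conjugates are allowed. Let $Q'$ be the linearization of $Q(\vp)$ at $0$, and set
\[
L=-Q'+\tfrac13\cD\cD^* .
\]

\begin{lemma}\label{weight}
Both $Q(\vp)$ and $\cD_Jf$ have weight at most $4$. The regularized flow has the form
\[
\partial_t\vp=Q(0)-L\vp+N(\vp),
\]
where $N(\vp)$ is a sum of terms \eqref{term} with $w=4$ and $m\ge2$.
\end{lemma}

\begin{proof}
Solve \eqref{str} for the coframe $(1-|\vp|^2)^{-1/2}(\theta^1-\bar\vp\,\theta^\ob)$, remembering that $\nabla_0=\cO_2$. The change in $\omega$ has horizontal components of weight at most $1$. Its $T$ component and the new torsion have weight at most $2$, and therefore so does the new scalar curvature. The first assertion follows from \eqref{Q} and \eqref{D}. The second follows by applying Taylor's formula to the coefficients $b$.
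\end{proof}

\section{The linearized operator}\label{sec:lin}

\subsection{A G\aa rding inequality}
Differentiating \eqref{str} with $\dot\theta^1=-\bar\vp\,\theta^\ob$ gives
\begin{equation}\label{var}
\dot A=-\nabla_0\vp,\qquad \dot R=-\nabla_\ob^2\vp-\nabla_1^2\bar\vp+i(A\bar\vp-\bar A\vp).
\end{equation}
Consequently
\begin{align*}
Q'\vp&=-\tfrac16\nabla_1^2(\nabla_\ob^2\vp+\nabla_1^2\bar\vp)+\nabla_0^2\vp+\tfrac{2i}3\nabla_1\nabla_\ob\nabla_0\vp+\cO_3\vp,\\
\cD\cD^*\vp&=\tfrac12\nabla_1^2(\nabla_\ob^2\vp-\nabla_1^2\bar\vp)+\cO_3\vp .
\end{align*}
The leading terms in $\bar\vp$ cancel in $L$. Put $a=-\nabla_1\nabla_\ob$ and $\tau=-i\nabla_0$. By \eqref{comm},
\begin{equation}\label{sq}
\nabla_1^2\nabla_\ob^2=a(a-\tau)+\cO_3,\qquad \nabla_\ob^2\nabla_1^2=(a+\tau)(a+2\tau)+\cO_3,
\end{equation}
and so
\begin{equation}\label{P}
L=P+\cO_3,\qquad P=\tfrac13(a^2-3a\tau+3\tau^2).
\end{equation}

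\begin{lemma}\label{garding}
There is a constant $c_0>0$, independent of $k$, such that
\[
(Pu,u)\ge c_0\n u_{S^2}^2-C_k\n u^2
\]
for all smooth sections $u$ of $E\otimes(T^*M)^{\otimes k}$. For $k=0$ the same holds for $L$.
\end{lemma}

\begin{proof}
The operators $a$ and $\tau$ are symmetric, and the form $x^2-3xy+3y^2$ is positive definite. Thus $(Pu,u)\ge c(\n{au}^2+\n{\tau u}^2)$. By \eqref{comm}, \eqref{sq} and integration by parts,
\[
\n{\nH^2u}^2\le C(\n{au}^2+\n{\tau u}^2)+C_k\n u_{S^1}\n u_{S^2},
\]
where $c$ and $C$ are absolute constants. Also $|(\cO_3u,u)|\le C_k\n u_{S^1}\n u_{S^2}$. Now use $\n u_{S^1}^2\le C\n u\,\n u_{S^2}$.
\end{proof}

\subsection{Positivity on the CR $3$-sphere}
The next lemma rests on the second variation theorem of \cite{CL90}. We include the computation. It factors $Q'$ using an identity from the bigraded deformation complex in \cite[Section 6]{CE}.

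\begin{lemma}\label{pos}
If $J_*$ is the standard structure on $S^3$ and $\theta$ is any positive contact form, then $(L\vp,\vp)\ge c\n\vp_{S^2}^2$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{cov}, the form $(Q'\vp,\vp)$ does not depend on $\theta$. Neither does the range of $\cD$. We compute both with $\theta=i(z\,d\bar z+w\,d\bar w)$ and $Z=Z_1=\bar w\partial_z-\bar z\partial_w$, for which $\omega=-2i\theta$, $A=0$ and $R=2$.

Let $\mathcal H_{p,q}$ be the space of spherical harmonics of bidegree $(p,q)$. Then $Z$ maps $\mathcal H_{p,q}$ to $\mathcal H_{p-1,q+1}$, and $-Z\bar Z=q(p+1)$ on $\mathcal H_{p,q}$. On sections of $E$ with coefficient in $\mathcal H_{p,q}$ we have $\tau=p-q+4$. Equations \eqref{Q} and \eqref{var} give $-6Q'\vp=\Lambda\vp+Z^4\bar\vp$, where $\Lambda$ acts on $\mathcal H_{p,q}$ by
\[
q(q-1)(p+1)(p+2)-4q(p+1)\tau+6\tau^2-6\tau=(q-2)(q-3)(p+3)(p+4).
\]
In particular $\Lambda Z^2=Z^4\bar Z^2$.

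Given $\vp\in S^2$, write $\vp=\vp'+Z^2g$, where $\vp'$ has only components with $q\le1$. Then $-6Q'\vp=\Lambda\vp'+2Z^4\bar Z^2\Re g$, and
\[
-6(Q'\vp,\vp)=(\Lambda\vp',\vp')+2(\Pi\Re g,\Re g),\qquad \Pi=\bar Z^2Z^4\bar Z^2 .
\]
Here $\Pi$ is a real operator, acting on $\mathcal H_{p,q}$ by $\prod_{j=-1}^{2}(p+j)(q+j)$. Hence $-(Q'\vp,\vp)\ge0$. If equality holds, then $\vp'=0$ and $\Re g=h+\bar h$, where $h$ has only components with $q\le1$. Since $Z^2\bar h=0$, this gives $\vp=iZ^2(\Im g+2\Im h)$, which is in the range of $\cD$.

Return to the given $\theta$. We have shown that the form $(L\vp,\vp)$ is nonnegative on $S^2$. If it vanishes at $\vp$, then $\vp=\cD f$ for some real $f\in L^2$ and $\cD^*\vp=0$, so $\vp=0$. The lemma now follows from Lemma \ref{garding} and the compactness of $S^2\subset L^2$.
\end{proof}

\section{Existence and convergence for a fixed contact form}\label{sec:exist}

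\subsection{Smooth solutions}
Horizontal derivatives do not commute with $P$ to leading order. For higher regularity we therefore use ordinary Sobolev norms, for which one smallness condition works at every order. Put
\[
Y_k^2=\sum_{l\le k}\n{\nabla^l\vp}_{S^2}^2 .
\]
By \eqref{comm}, $\n\vp_{H^{k+1}}\le CY_k$.

\begin{lemma}\label{Hk}
There are $\delta_0,c>0$ with the following property. Let $k\ge16$, and consider a smooth solution of either flow with $|\vp|+|v|\le\delta_0$. Then
\begin{align}
\tfrac d{dt}\n\vp_{H^k}^2+cY_k^2&\le C\bigl(\n\vp^2+\kappa+(\kappa+\n\vp_{H^{k-1}}^2)\n v_{H^{k-1}}^2\bigr),\label{e1}\\
\tfrac d{dt}\n v_{H^{k-1}}^2&\le C\bigl(Y_k\n v_{H^{k-1}}+\n\vp_{H^{k-1}}\n v_{H^{k-1}}^2\bigr),\label{e2}
\end{align}
where $C$ depends on the solution only through a bound for $\n\vp_{H^{k-1}}+\n v_{H^{k-2}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{weight}, the terms of \eqref{eq} containing $\nH^4\vp$ can be written as $-P\vp+\mathcal A\,\nH^4\vp$, where $|\mathcal A(x,\vp,v)|\le C_0\delta_0$. Apply $\nabla^l$, $l\le k$, and pair with $u=\nabla^l\vp$.

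The leading term is $(-Pu+\mathcal A\,\nH^4u,u)$, where $\mathcal A$ acts trivially on the new indices. After two integrations by parts, the part containing $\mathcal A$ is at most
\[
C_0'\delta_0\n u_{S^2}^2+C\n u_{S^1}\n u_{S^2},
\]
with $C_0'$ independent of $l$. We choose $\delta_0<1/2$ with $C_0'\delta_0\le c_0/2$ and apply Lemma \ref{garding}.

Commuting $\nabla$ with $\nH$ replaces two derivatives by at most one. Each remaining term is therefore a smooth function of $(x,\vp,v)$ times factors $\nH^{j}\nabla^{i}\vp$ and $\nabla^{i}v$, where $j\le4$, the indices $i$ have sum at most $k$, and $(j,i)\ne(4,k)$. At most one factor has $i>k/2$. Since $k\ge16$, the others are bounded in $C^1$ by the Sobolev inequality.

Suppose first that no factor $\nabla^iv$ has $i>k/2$. If the term contains $\vp$, choose such a factor with $i$ maximal. It consists of at most three horizontal derivatives of some $\nabla^{i'}\vp$ with $i'\le k$. Moving one of them, we bound the pairing by $CY_k\n u_{S^1}$. Terms not containing $\vp$ occur only if $\kappa=1$, and contribute $C\kappa\n u$.

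If there is a factor $\nabla^iv$ with $i>k/2$, we move one derivative off it and obtain the bound
\[
C(\kappa+\n\vp_{H^{k-1}})\n v_{H^{k-1}}Y_k .
\]
Since $\n u_{S^1}\le\epsilon Y_k+C_\epsilon\n\vp$ for every $\epsilon>0$, this proves \eqref{e1}.

Inequality \eqref{e2} is the usual energy estimate for the transport equation \eqref{v}, because $\n{X_f}_{H^{k-1}}+\n{Tf}_{H^{k-1}}\le CY_k$ and $\n{X_f}_{C^1}\le C\n\vp_{H^{k-1}}$.
\end{proof}

\begin{proposition}\label{short}
For smooth initial data with $|\vp|+|v|\le\delta_0/2$, both flows have smooth solutions for a short time. A solution on $[0,t_1)$, $t_1<\infty$, extends past $t_1$ if $|\vp|+|v|\le\delta_0/2$ and $\n\vp_{H^{16}}+\n v_{H^{15}}$ is bounded.
\end{proposition}

\begin{proof}
We use elliptic regularization. Add $-\epsilon(\nabla^*\nabla)^2\vp$ to \eqref{eq}, and $-\epsilon(\nabla^*\nabla)^2v$ to \eqref{v}. The classical principal symbol of $P$ is a positive multiple of $|\zeta|_H^4$. After decreasing $\delta_0$, the new system is therefore quasilinear and strongly parabolic, and has a smooth local solution.

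By the classical G\aa rding inequality, the new terms add at most $C\epsilon\n\vp^2$ and $C\epsilon\n v^2$ to \eqref{e1} and \eqref{e2}. Adding these inequalities for $k=16$ bounds the solutions on a time interval independent of $\epsilon$. Since $\partial_t\vp$ and $\partial_tv$ are bounded, we may assume that $|\vp|+|v|\le\delta_0$ on this interval. Gronwall's lemma and induction on $k$ then bound all higher norms there, and a subsequence converges as $\epsilon\to0$.

Under the hypotheses of the second assertion, the same induction shows that the solution has a smooth limit at $t_1$, from which it can be restarted.
\end{proof}

The following argument adapts the energy method of Kotschwar \cite{K}.

\begin{lemma}\label{uniq}
Smooth solutions of \eqref{flow} are determined by their initial values.
\end{lemma}

\begin{proof}
Put $q=Q(\vp)$, so that $\partial_t\vp=(1-|\vp|^2)q$. Let $Q'_J$ and $L_J$ be the operators $Q'$ and $L$ formed with background $J=J_t$. By the Bianchi identity, $Q'_Jq=-L_Jq$. Hence
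\[
\partial_tq=-L_Jq+b(\vp,q),
\]
where the algebraic term $b$ accounts for the rotation of the frame. The coefficients of $L_J$ have weight at most $4$ in $\vp$.

For two solutions on a compact time interval, the differences $\Phi=\vp-\tilde\vp$ and $U=q-\tilde q$ thus satisfy
\[
\partial_t\Phi=\cO_0U+\cO_0\Phi,\qquad \partial_tU=-L_JU+\cO_0U+\cO_4\Phi .
\]
We have $|(\cO_4\Phi,U)|\le C\n\Phi_{S^2}\n U_{S^2}$. Applying Lemma \ref{garding} to $L_J$ gives
\[
\tfrac d{dt}\bigl(\n U^2+\n\Phi_{S^2}^2\bigr)\le C\bigl(\n U^2+\n\Phi_{S^2}^2\bigr),
\]
and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Here $\kappa=0$. Run the coupled flow with $v(0)=0$. Fix a small $\delta_1>0$, and consider a time interval on which
\begin{equation}\label{boot}
\n\vp_{H^{16}}+\n v_{H^{15}}\le\delta_1 .
\end{equation}
By Lemma \ref{weight}, we may write $\partial_t\vp+L\vp=\cO_4\vp$, where the coefficients of $\cO_4$ are $O(\delta_1)$ in $C^2$. The pairing of this term with $\vp$ is at most $C\delta_1\n\vp_{S^2}^2$. If $\delta_1$ is small, Lemma \ref{pos} gives $\lambda>0$ with
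\begin{equation}\label{L2}
\n{\vp(t)}\le e^{-\lambda t}\n{\vp(0)} .
\end{equation}
By interpolation with \eqref{boot}, $\n\vp_{H^{15}}$ also decays exponentially.

Let $k\ge16$. Suppose that $\n v_{H^{k-2}}$ is bounded and that $\n\vp_{H^{k-1}}\le Ce^{-\alpha t}$, where we may take $0<\alpha\le\min(\lambda,c/2)$. Put
\[
y=e^{\alpha t}\n\vp_{H^k}^2+\n v_{H^{k-1}}^2 .
\]
Combine \eqref{e1}, \eqref{e2} and \eqref{L2} with
\[
CY_k\n v_{H^{k-1}}\le\tfrac c2e^{\alpha t}Y_k^2+C'e^{-\alpha t}\n v_{H^{k-1}}^2 .
\]
We obtain $y'\le Ce^{-\alpha t}(y+y(0))$, and hence $y\le Cy(0)$.

For $k=16$ the constant depends neither on the data nor on the length of the interval. If $\n{\vp(0)}_{H^{16}}$ is small enough, \eqref{boot} therefore persists, and the solution is global by Proposition \ref{short}. By induction on $k$, the section $\vp$ decays exponentially in every $H^k$.

The same is then true of $X_f$. Thus the isotopy $\psi_t$ of Lemma \ref{gauge} converges exponentially in every $C^k$ to a contact diffeomorphism $\psi$, and the solution $\psi_t^*\hat J_t$ of \eqref{flow} converges in the same way to $\psi^*J_*$. Uniqueness is Lemma \ref{uniq}. \qed

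\section{Estimates in terms of the $C^0$ norm}\label{sec:C0}

In this section $v\equiv0$, and $(M,H,J_*)$ is arbitrary unless otherwise stated.

\subsection{Weighted norms}
Cover $M$ by finitely many Darboux charts with values in the Heisenberg group. For $x\in M$, translate the gauge $|z|^4+t^2$ to $x$ in one of these charts, and extend it to a smooth function $\sigma_x$ which is positive away from $x$. This can be done uniformly in $x$, so that $\sigma_x$ is comparable to the fourth power of the Carnot--Carath\'eodory distance from $x$, and $|\nH^j\sigma_x|\le C_j\sigma_x^{\max(0,1-j/4)}$. For $0<r\le1$ put $\eta=(1+\sigma_x/r^4)^{-1}$. Then
\begin{equation}\label{eta}
|\nH^j\eta|\le C_jr^{-j}\eta,\qquad \int_M\eta^2\,\theta\wedge d\theta\le Cr^4 .
\end{equation}
Write $D=r\nH$. Let $\langle\cdot,\cdot\rangle$ and $L^p$ refer to the measure $\eta^2\,\theta\wedge d\theta$, and set
\[
[u]_k^2=\sum_{j\le k}\n{D^ju}_{L^2}^2 .
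\]
All constants below are independent of $x$ and $r$. By \eqref{eta}, integrating $D$ by parts produces only lower order terms, whose coefficients have bounded $D$-derivatives of every order. In particular $[u]_{k+1}\le\epsilon[u]_{k+2}+C_\epsilon[u]_0$, and the proof of Lemma \ref{garding} gives
\begin{equation}\label{wg}
\langle r^4Lu,u\rangle\ge c[u]_2^2-C[u]_0^2 .
\end{equation}

Let $\Delta_b=\nH^*\nH$ and $B=r^2\Delta_b$. We use two standard results from the theory of Folland and Stein \cite{FS}. The first is the estimate $\n u_{S^{k+2}}\le C(\n{\Delta_bu}_{S^k}+\n u)$. The second is the Sobolev inequality on a Carnot--Carath\'eodory ball,
\[
|u(x)|^2\le Cr^{-4}\sum_{j\le4}\int_{B(x,r)}|D^ju|^2\,\theta\wedge d\theta .
\]
Applying the first to $\eta u$, and the second to $D^ju$, we obtain
\begin{equation}\label{FS}
[u]_{2l}\le C([B^lu]_0+[u]_0),\qquad |D^ju(x)|^2\le Cr^{-4}[u]_{j+4}^2 .
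\end{equation}

\begin{lemma}\label{GN}
Suppose that $|\vp|\le\delta\le1/2$. Then
\[
|\langle r^4N(\vp),\vp\rangle|\le C\delta[\vp]_2^2,\qquad [r^4N(\vp)]_k\le C_k\delta[\vp]_{k+4}\quad(k\ge0).
\]
\end{lemma}

\begin{proof}
We first prove the interpolation inequality
\begin{equation}\label{int}
\n{D^j\vp}_{L^{2/\alpha}}\le C\delta^{1-\alpha}[\vp]_K^\alpha,\qquad 0\le j\le K,\quad j/K\le\alpha\le1,
\end{equation}
by Hamilton's argument \cite[Section 12]{H}. For $p\ge2$, integration by parts bounds $\int|Du|^p$ by $C\int|u|(|D^2u|+|Du|)|Du|^{p-2}$. By H\"older's inequality, the numbers $n_j=\sum_{i\le j}\n{D^i\vp}_{L^{2K/j}}$ therefore satisfy $n_j^2\le Cn_{j-1}n_{j+1}$. Since $n_0\le\delta$ and $n_K\le C[\vp]_K$, this proves \eqref{int} for $\alpha=j/K$. The other cases follow by interpolation with $L^2$.

By Lemma \ref{weight}, $D^i(r^4N)$ for $i\le k$ is a sum of products of $m\ge2$ factors $D^{j_\nu}\vp$, with bounded coefficients and $\sum j_\nu\le k+4$. Choose $\alpha_\nu\ge j_\nu/(k+4)$ with $\sum\alpha_\nu=1$. By \eqref{int}, such a product has $L^2$ norm at most $C\delta^{m-1}[\vp]_{k+4}$.

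The pairing $\langle r^4N,\vp\rangle$ is a sum of integrals of products of $m\ge3$ factors with $\sum j_\nu\le4$. Integrating by parts, we arrange that every $j_\nu\le2$, without decreasing $m$. Choose $\alpha_\nu\in[j_\nu/2,1]$ with $\sum\alpha_\nu=2$. By \eqref{int}, each integral is at most $C\delta^{m-2}[\vp]_2^2$.
\end{proof}

\subsection{The smoothing estimate}

\begin{proposition}\label{smooth}
There are $\delta\in(0,\delta_0/2]$ and $C_1\ge1$ with the following property. If $\vp$ is a smooth solution of the regularized flow on $[0,t]$, where $0<t\le1$, and $|\vp|\le\delta$ there, then
\[
t^{j/4}\n{\nH^j\vp(t)}_{C^0}\le C_1\bigl(\n{\vp(0)}_{C^0}+\kappa t\bigr),\qquad 0\le j\le32 .
\]
When $t=1$, the norm $\n{\vp(0)}_{C^0}$ may be replaced by $\n{\vp(0)}$.
\end{proposition}

\begin{proof}
Fix $x$, take $r=t^{1/4}$, and rescale time to $s\in[0,1]$, so that
\[
\partial_s\vp=r^4Q(0)-r^4L\vp+r^4N(\vp).
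\]
Let $e_l=[B^l\vp]_0^2$ for $0\le l\le18$. We estimate the three terms of $de_l/ds$.

By \eqref{eta}, the first is at most $C\kappa r^6[\vp]_{2l}$.

For the second, note that $\Delta_b=2a+\tau+\cO_0$ and $[a,\tau]=\cO_2$. By \eqref{P}, the commutator $[B^l,r^4L]$ has order at most $2l+3$ in $D$, with uniformly bounded coefficients. After one integration by parts it contributes at most $C[\vp]_{2l+1}[\vp]_{2l+2}$. By \eqref{wg}, \eqref{FS} and interpolation, the second term is therefore at most $-c[\vp]_{2l+2}^2+C[\vp]_0^2$.

The third term is at most $C\delta[\vp]_{2l+2}^2$ by Lemma \ref{GN}. For $l\ge1$ one first moves one factor $B$ onto $B^l\vp$.

For small $\delta$ we conclude that
\[
\frac{de_l}{ds}+c[\vp]_{2l+2}^2\le C(e_0+\kappa r^{12}).
\]
Let $G=\sum_{l=0}^{18}\beta^ls^le_l$. If $\beta>0$ is small, each term $l\beta^ls^{l-1}e_l$ of $dG/ds$ is absorbed by $c\beta^{l-1}s^{l-1}[\vp]_{2l}^2$. Hence $dG/ds\le C(G+\kappa r^{12})$. At $s=1$ this gives
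\[
[\vp(t)]_{36}^2\le C\bigl([\vp(0)]_0^2+\kappa r^{12}\bigr)\le Cr^4\bigl(\n{\vp(0)}_{C^0}^2+\kappa t^2\bigr).
\]
The second inequality in \eqref{FS} now yields the estimate at $x$. For the last assertion, use $[\vp(0)]_0\le\n{\vp(0)}$ instead.
\end{proof}

We may decrease $\delta$ without changing $C_1$. If $t_1\le1$ and
\begin{equation}\label{life}
C_1\bigl(\n{\vp(0)}_{C^0}+\kappa t_1\bigr)\le\delta/2,
\end{equation}
then the regularized flow exists on $[0,t_1]$. Indeed, the case $j=0$ of Proposition \ref{smooth} prevents $|\vp|$ from reaching $\delta$. The cases $j\le32$ bound $\n\vp_{H^{16}}$ away from $t=0$, by \eqref{comm}, so Proposition \ref{short} applies.

\subsection{Proof of Theorem \ref{B}}
Here $\kappa=0$, so the regularized flow exists on $[0,1]$ if $\n{\vp(0)}_{C^0}$ is small. Lemma \ref{GN} also holds with $r=1$ and $\eta\equiv1$. Together with Lemma \ref{pos}, it shows that, after decreasing $\delta$, the decay \eqref{L2} holds as long as $|\vp|\le\delta$. For $t\ge1$, apply the last assertion of Proposition \ref{smooth} on $[t-1,t]$ to obtain
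\[
\n{\nH^j\vp(t)}_{C^0}\le Ce^{-\lambda t}\n{\vp(0)}_{C^0},\qquad j\le32 .
\]
If $\n{\vp(0)}_{C^0}$ is small, $|\vp|$ therefore never reaches $\delta$. The solution is global by Proposition \ref{short}, and decays exponentially in $H^{16}$.

With $v=0$ and $\kappa=0$, inequality \eqref{e1} implies
\[
\tfrac d{dt}\n\vp_{H^k}^2+c\n\vp_{H^k}^2\le C\n\vp^2 .
\]
By induction on $k$, the solution decays exponentially in every $H^k$. We conclude by Lemma \ref{gauge}, as in the proof of Theorem \ref{A}. \qed

\subsection{Proof of Theorem \ref{C}}
Let $J$ correspond to $\vp(0)$, and put $\epsilon=\n{\vp(0)}_{C^0}$. This is comparable to $\n{J-J_*}_{C^0}$ when either is small, and we may assume that $\epsilon>0$. For small $\epsilon$, condition \eqref{life} holds with $t_1=\epsilon$. Let $\hat J_t$, $0\le t\le\epsilon$, be the resulting solution of the regularized flow. By \eqref{mu} and the Bianchi identity,
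\[
\tfrac d{dt}\mu(\hat J_t)=-c_\mu(Q,Q+\cD_{\hat J_t}f)=-c_\mu\n Q^2\le0 .
\]

By Proposition \ref{smooth}, $\n{\nH^j\vp(\epsilon)}_{C^0}\le2C_1\epsilon^{1-j/4}$ for $j\le4$. By Lemma \ref{weight}, $Q(s\vp(\epsilon))$ is then bounded for $0\le s\le1$, by a constant depending only on $(J_*,\theta)$. Integrating \eqref{mu} along the segment $s\mapsto s\vp(\epsilon)$ gives $|\mu(\hat J_\epsilon)-\mu(J_*)|\le C\epsilon$. Hence
\[
\mu(J)-\mu(J_*)\ge\mu(\hat J_\epsilon)-\mu(J_*)\ge-C\epsilon ,
\]
as required. \qed

\begin{thebibliography}{99}
\bibitem{B} R.~H. Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. 23 (2016).
\bibitem{BE} D.~Burns and C.~L. Epstein, \emph{A global invariant for three dimensional CR-manifolds}, Invent. Math. 92 (1988).
\bibitem{CL90} J.-H. Ch\^eng and J.~M. Lee, \emph{The Burns--Epstein invariant and deformation of CR structures}, Duke Math. J. 60 (1990).
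\bibitem{CL95} J.-H. Ch\^eng and J.~M. Lee, \emph{A local slice theorem for $3$-dimensional CR structures}, Amer. J. Math. 117 (1995).
\bibitem{Ch} P.~T. Chru\'sciel, \emph{Semi-global existence and convergence of solutions of the Robinson--Trautman ($2$-dimensional Calabi) equation}, Comm. Math. Phys. 137 (1991).
\bibitem{CE} S.~N. Curry and P.~Ebenfelt, \emph{Bounded strictly pseudoconvex domains in $\mathbb C^2$ with obstruction flat boundary}, arXiv preprint (2018).
\bibitem{DT} D.~M. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. 18 (1983).
\bibitem{FS} G.~B. Folland and E.~M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974).
\bibitem{H} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).
\bibitem{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012).
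\bibitem{K} B.~Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. 22 (2014).
\bibitem{S} M.~Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002).
\end{thebibliography}
\end{document}
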